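\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dlog}{dlog}

\title{\textbf{The cosmic Galois group, dimensional regularisation, and the number content of $\phi^4$ theory}}
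\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Galois conjugates of the Laurent coefficients of massless $\phi^4$ self-energy graphs in dimension $4-2\eps$ span, over zeta values, the motivic Feynman integrals of all massless two-point graphs, in all even dimensions and to all orders in the regulators. The same holds for $\phi^3$ theory in dimension $6-2\eps$, so the two theories have the same number content up to conjugation. In the first part of the paper we determine the conjugates of a single regularised Feynman integral, using the Hodge filtration and a single-valued pairing. In the second part we realise all regulators inside $\phi^4$ theory by inserting sunrise graphs. We deduce that every massless Feynman period is a polynomial in zeta values and conjugates of $\phi^4$ counterterms, and that every simple motive over $\QQ$ occurs, up to a Tate twist, in the expansion of a $\phi^4$ graph.
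\end{abstract}

\section{Introduction}

\subsection{Feynman integrals}
Let $G$ be a connected Feynman graph with $h_G$ loops and Symanzik polynomials $\Psi_G,\Xi_G$. We fix Euclidean kinematics with rational squared masses and scalar products, so that $F_G=\Psi_G+\Xi_G$ has positive rational coefficients. In dimension $2\delta$, with the propagator of the edge $e$ raised to the power $\nu_e$, the Feynman integral is \cite{LP}
\begin{equation}\label{LP}
I_G=\frac{\Gamma(\delta)\,J_G(\nu,\delta)}{\Gamma\big((h_G+1)\delta-\sum_e\nu_e\big)\prod_e\Gamma(\nu_e)},\qquad
J_G(\nu,\delta)=\int_{\alpha_e>0}F_G^{-\delta}\prod_e\alpha_e^{\nu_e}\frac{d\alpha_e}{\alpha_e}.
\end{equation}
It is meromorphic in $(\nu,\delta)$. We call its expansion in all variables about an integer point a \emph{regularised integral}. In \emph{dimensional regularisation} one keeps $\nu_e=1$ and expands only in $\eps$, where $2\delta=d-2\eps$.

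\subsection{Motivic Galois action}
We work in the Tannakian category $\cH$ of Betti and de Rham realisations over $\QQ$, with mixed Hodge structure and real Frobenius \cite{B2}. Its ring of motivic periods $\cP$ carries an action of the de Rham Tannaka group $\cG$. The \emph{conjugates} of $\xi\in\cP$ are the elements of the representation which it generates. The coefficients of regularised integrals have natural lifts to $\cP$, recalled in \S2.

The motivic periods of all graphs together are stable under $\cG$, which acts on them through the cosmic Galois group \cite{B1}. Much less is known about the numbers in one given quantum field theory. Panzer and Schnetz \cite{PS} found the periods of subdivergence-free $\phi^4$ graphs to be sparse, and conjectured that their span is stable. Borinsky and Schnetz \cite[Conjecture 1]{BS} conjectured that the number content of six-dimensional $\phi^3$ theory is contained in, and possibly equal to, that of four-dimensional $\phi^4$ theory. They regard this as evidence for a number content common to all theories.

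\subsection{The number content of $\phi^4$ and $\phi^3$ theory}
Our main result shows that in dimensional regularisation, and up to conjugation, these two theories do have a common number content, and that it is as large as possible.

Let $\cZ\subset\cP$ be the algebra generated by the $\zeta^\fm(n)$ and the coefficients of the motivic beta function. Its periods are the polynomials in Riemann zeta values, and it absorbs the choice of Gamma factors in \eqref{LP}. Let $\cF$ be the $\cZ$-span of the coefficients of all motivic regularised integrals of all massless two-point graphs at $q^2=1$. It contains the convergent motivic amplitudes of all graphs without kinematics, with any numerator and in any even dimension. By a \emph{self-energy graph} we mean a massless one-particle irreducible graph with two legs, evaluated at $q^2=1$.

\begin{thm}\label{main}
The conjugates of the Laurent coefficients of the $\phi^4$ self-energy graphs in dimension $4-2\eps$ span $\cF$ over $\cZ$. So do those of the $\phi^3$ self-energy graphs in dimension $6-2\eps$.
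\end{thm}

In particular, once $\cZ$ is adjoined, $\cG$ acts on the two theories through the same quotient. The counterterms, from which the renormalisation group functions are computed, already generate all of $\cF$.

\begin{cor}\label{counter}
Every element of $\cF$ is a polynomial over $\cZ$ in conjugates of the coefficients of the minimal subtraction counterterms of $\phi^4$ graphs.
\end{cor}

Belkale and Brosnan \cite{BB} showed that graph hypersurfaces generate a localisation of the Grothendieck ring of varieties. Their theorem does not say which motives are seen by the integrals, or by the graphs of a renormalisable theory. Combining it with Theorem \ref{main} gives the following.

\begin{cor}\label{motives}
Let $V$ be a simple subquotient in $\cH$ of the cohomology of a smooth projective variety over $\QQ$. Then a Tate twist of $V$ is a subquotient of the representation generated by one Laurent coefficient of one $\phi^4$ self-energy graph.
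\end{cor}

The graphs we use have subdivergences, and we take conjugates. The conjectures of \cite{PS,BS} concern subdivergence-free graphs in integer dimension, and we do not settle them.

\subsection{Conjugates of a single integral}
Tapu\v{s}kovi\'c \cite{T} expressed the conjugates of the sunrise integral using graphs with subdivided edges, and raised the question of doing so for general graphs. Subdividing an edge raises its index $\nu_e$ by one. The main step towards Theorem \ref{main} gives an exact answer for regularised integrals: subdivisions suffice, and all of them occur. We call a graph \emph{2-connected} if it is connected, has at least two edges, and any two of its edges lie on a common cycle.

\begin{thm}\label{single}
Let $G$ be 2-connected with $\Xi_G\neq0$, and let $d$ be even. The following subspaces of $\cP$ are equal:
\begin{enumerate}
\item the span of the conjugates of the coefficients of $J_G^\fm$ at $\nu_e=1$, $\delta=d/2$;
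\item the span of the coefficients of $J_G^\fm$ at all integers $\nu_e\geq1$ and $\delta=d/2$;
\item the span of the coefficients of $J_G^\fm$ at all integer points $(\nu,\delta)$.
\end{enumerate}
\end{thm}

The reason is that $\cG$ acts irreducibly on the space of master integrals. The Hodge filtration forces a stable subspace, and also its annihilator, to contain a form which is polynomial in the regulators. The single-valued pairing of these two forms would have to vanish, and a stationary phase argument shows that it does not.

Our lifts follow Brown and Dupont \cite{BD}. For Lauricella functions they studied the coaction on Taylor coefficients and its single-valued version, and compared it with a coaction of the kind proposed for Feynman integrals in \cite{ABDGM}. An extension to general Mellin transforms has been announced by Brown, Dupont, Fres\'an and Tapu\v{s}kovi\'c. The localisation of twisted pairings at critical points is familiar from \cite{MP}, and shifting indices by self-energy insertions is a standard device; see for example \cite{BGK}.

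\part{The motivic Galois action on a regularised integral}

\section{Motivic Euler integrals}

\subsection{Cohomology with logarithmic coefficients}
Let $F$ be a Laurent polynomial in $x_1,\dots,x_n$ with positive rational coefficients. Put $U=\mathbb G_m^n\setminus V(F)$, $\sigma=\RR_{>0}^n$ and $\theta_i=x_i\partial/\partial x_i$. Let $A$ be a finitely generated group of units on $U$ which are positive on $\sigma$, containing the $x_i$. Choose a basis $u_1,\dots,u_r$ of $A$ and write $u^s=\prod u_j^{s_j}$, so that $s$ is a coordinate on $A\otimes\CC$. Let $\Lambda=\QQ[[s]]$, with maximal ideal $\fa$ and fraction field $K$.

Let $L_k$ be the $k$th symmetric power of the Kummer extension of $\QQ(0)$ by $\QQ(1)^r$ defined by the $u_j$. Its de Rham realisation is
$$\cO_U\otimes\Lambda/\fa^{k+1},\qquad\nabla=d+\sum_js_j\dlog u_j,$$
where each $s_j$ spans a copy of $\QQ(1)$. The cohomology groups of $L_k$ are objects of $\cH$. We define
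$$M=\varprojlim_kH^n_{\rm dR}(U,L_k),\qquad M^{\rm alg}=\Omega^n(U)[s]/\nabla\Omega^{n-1}(U)[s],$$
and identify a function $f$ with the form $f\dlog x_1\wedge\dots\wedge\dlog x_n$. Since $U$ is affine, $M$ is the $\fa$-adic completion of $M^{\rm alg}$, and $M/\fa M=H^n_{\rm dR}(U)$. Hence $M$ is a finitely generated $\Lambda$-module, generated by classes of functions $f\in\cO(U)$. The group $\cG$ acts compatibly on $\Lambda$ and $M$.

\subsection{Periods}
Choose a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $F$. Let $X$ be the complement in it of the closure of $V(F)$. By positivity, $X$ contains the closure of $\sigma$. Let $j:U\to X$ be the inclusion, let $D=X\setminus U$ have components $D_\rho$, and put
$$\ell_\rho=\sum_is_i\ord_\rho(u_i),\qquad q=\prod_\rho\ell_\rho.$$
Each $\ell_\rho$ is non-zero because $A$ contains the coordinates.

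Let $\widetilde M=\varprojlim H^n_{\rm dR}(X,j_!L_k)$. The chain $\sigma$, with the real branches of the $\log u_i$, defines a $\Lambda$-valued Betti functional on this system. Its $s^a$-component is a Betti functional on $H^n(X,j_!L_k)(-|a|)$. Taking matrix coefficients gives a $\Lambda$-linear, $\cG$-equivariant map $\widetilde M\to\cP[[s]]$.

The monodromy of $L_k$ about $D_\rho$ is $\exp(-2\pi i\ell_\rho)$, so $\ell_\rho$ kills the stalks of $R^ij_*L_k$ along $D_\rho$. Thus a power of $q$, independent of $k$, kills $H^*(D,Rj_*L_k)$. It follows that $\widetilde M[1/q]=M[1/q]$, and we obtain
$$I^\fm:M\longrightarrow\cP[[s]][1/q].$$

Suppose that $\ord_\rho f>0$ for all $\rho$. Then $f$ defines a class in $\widetilde M$. The period of $I^\fm(f)$ is the Taylor series of $\int_\sigma fu^s\dlog x$, and its constant term is the usual motivic period $[H^n(X,D),\sigma,f]^\fm$.

In general, let $f\in\cO(U)[s]$ have order at least $m$ along $D_\rho$. Its covariant derivative along the Euler field of $D_\rho$ is $(m+\ell_\rho)f$ plus terms of higher order. This derivative does not lower the orders along the other components. Repeating, we find that
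\begin{equation}\label{cont}
q_f[f]=[f'],\qquad q_f=\prod_\rho\ \prod_{\ord_\rho f\leq m\leq0}(m+\ell_\rho),
\end{equation}
where $f'$ has positive order along every $D_\rho$. This is the usual analytic continuation by partial integration \cite{BFP}. Therefore $q_fI^\fm(f)\in\cP[[s]]$, and the period of $I^\fm(f)$ is the expansion of the continued integral. We may restrict $I^\fm(f)$ to any rational linear subspace on which $q_f$ is not identically zero.

Taking $F=F_G$ and $A=\langle\alpha_e,F_G\rangle$ defines $J_G^\fm$ at each integer point. We define $I_G^\fm$ by \eqref{LP}, replacing $\Gamma(1+z)$ with $\exp\sum_{k\geq2}\zeta^\fm(k)(-z)^k/k$. As in the $\overline{\rm MS}$ convention, this omits Euler's constant.

\begin{defi}
Suppose that $a\xi\in\cP[[s]]$ for some non-zero $a\in\Lambda$. The \emph{coefficient space} $\cC(\xi)\subset\cP$ is the $\QQ$-span of the coefficients of $a\xi$.
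\end{defi}

A linear form $\lambda$ on $\cP$ kills $\cC(\xi)$ if and only if $\lambda(\xi)=0$ in $K$. Thus $\cC(\xi)$ is independent of $a$, and is unchanged if $\xi$ is multiplied by an element of $K^\times$.

\subsection{Rules of calculation}
\begin{lemma}\label{rules}
The series $I^\fm(f)$ are compatible with:
\begin{enumerate}
\item multiplying $F$ by a polynomial with positive coefficients, enlarging $A$, and then restricting $s$ to the original subspace $A\otimes\CC$;
\item birational changes of variables which, together with their inverses, are given by ratios of polynomials with positive coefficients;
\item products of integrals in disjoint sets of variables.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) there are morphisms $M(U,A)\to M(U',A)\leftarrow M(U',A')$. The restriction of $s$ is defined because no $\ell_\rho$ vanishes on $A\otimes\CC$. In (2), we use (1) to arrange that the change of variables is an isomorphism of pairs $(U,A)$, and that the integral converges for an open set of $s$. In (3) there is the K\"unneth morphism.

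In each case the morphisms come from $\cH$ and match the de Rham classes. It remains to see that they match the Betti functionals. These are linear over power series, so are determined by their values on classes of functions. On such classes the required equality is the corresponding identity of numerical integrals.
\end{proof}

\begin{ex}\label{beta}
For $F=1+t$ we obtain the motivic beta function $B^\fm(a,b)$, lifting $\int_0^\infty t^a(1+t)^{-a-b}\dlog t$ near any integer point. By partial integration it is the usual rational function times the expansion at $(1,1)$, which is a power series over $\cZ$ with constant term $1$. Its restriction to a line with parameter $\eps$ is therefore a unit of $\cZ((\eps))$ with rational leading coefficient, provided none of $a,b,a+b$ is a constant non-positive integer there. The algebra $\cZ$ is $\cG$-stable, and its simple subquotients are Tate.
\end{ex}

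\section{Irreducibility}
In this section $A$ has basis $u_0=F$ and $u_i=x_i$ for $1\leq i\leq n$. We assume:
\begin{equation}\label{lattice}
\text{the differences of the exponents occurring in $F$ generate $\ZZ^n$.}
\end{equation}

\begin{thm}\label{irr}
The map $I^\fm$ is injective on $M$. The only $\cG$-stable $K$-subspaces of $M\otimes_\Lambda K$ are zero and the whole space.
\end{thm}

Over $\CC$ we identify the Betti and de Rham realisations. Then $\cG(\CC)$ contains the real Frobenius $F_\infty$. It also contains the image of the cocharacter $\mu$ which acts by $t^p$ on the pieces $I^{p,q}$ of Deligne's splitting. We write $M_\CC=M\otimes_\Lambda\CC[[s]]$.

\subsection{The Hodge filtration}
\begin{lemma}\label{alg}
If $N\subset M$ is a non-zero $\cG$-stable submodule, then $N_\CC$ contains a non-zero class represented by an element of $\cO(U_\CC)[s_0]$.
\end{lemma}
\begin{proof}
The submodule $N_\CC$ is closed, so it is the inverse limit of its images in the groups $H^n(U,L_k)_\CC$. These images are $\mu$-stable. Hence $N_\CC$ contains the $\mu$-eigencomponents of its elements, and in particular a non-zero element of $\varprojlim_k{\rm Fil}^pH^n(U,L_k)_\CC$ for some $p$.

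Let $\overline U$ be a smooth compactification with simple normal crossing boundary $E$. The Hodge filtration is induced by that of the logarithmic de Rham complex of the canonical extension \cite[\S3.11]{S}; see also \cite{EH}. As each $s_j$ has type $(-1,-1)$, the subcomplex ${\rm Fil}^p$ is
$$\Omega^i_{\overline U}(\log E)\otimes\CC[s]_{\leq i-p}\qquad\text{in degree }i,$$
for every $k\geq n-p$. This is a subcomplex of $\Omega^\bullet_{\overline U}(\log E)[s]$ which does not depend on $k$. Thus all the spaces ${\rm Fil}^pH^n(U,L_k)_\CC$ are images of one finite-dimensional subspace of $M^{\rm alg}\otimes\CC$, and so is their limit. Finally, the relations
$$s_if\equiv-\theta_if-s_0\frac{\theta_iF}{F}f$$
eliminate $s_1,\dots,s_n$ from a representative.
\end{proof}

\subsection{The single-valued pairing}
Define $M^-$ in the same way as $M$, with $u^{-s}$ in place of $u^s$. Lemma \ref{alg} applies to it as well. For a component $E_i$ of $E$ put $\ell_i=\sum_js_j\ord_{E_i}(u_j)$. The $u_j$ embed $U$ as a closed subvariety of a torus, so $\ell_i\neq0$. As in \S2.2, cohomology with and without compact supports therefore agree over $K$. Cup product and trace give a $\cG$-equivariant pairing
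$$\langle\ ,\ \rangle:M\times M^-\longrightarrow K(-n).$$

For $f,g\in\cO(U_\CC)[s_0]$ consider
\begin{equation}\label{sv}
\Pi(s)=\int_{U(\CC)}g(x,s_0)\,f(\bar x,-s_0)\,|u|^{2s}\,\dlog x\wedge\dlog\bar x.
\end{equation}
We define this integral by a partition of unity on $\overline U(\CC)$ and analytic continuation in the local exponents $\ell_i$. The result is independent of choices, meromorphic in $s$, and regular where no $\ell_i(s)$ is an integer. Stokes' formula holds for such integrals without boundary terms, since it holds locally when the exponents have large real parts.

\begin{lemma}\label{pair}
Up to a non-zero constant, $\langle g,F_\infty f\rangle$ is the expansion of $\Pi$ at $s=0$.
\end{lemma}
\begin{proof}
In the Betti realisation, the modules, the pairing and $F_\infty$ come by extension of scalars from the rank one local systems over $\CC[e^{\pm2\pi is_j}]$ defined by $u^{\pm s}$. The classes of $f$ and $g$ have convergent coefficients. So it suffices to compute at a small generic value of $s$.

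The real Frobenius is pull-back by complex conjugation of $U(\CC)$, and it changes the sign of $s$. It therefore sends $f(x,s_0)u^{-s}\dlog x$ to $f(\bar x,-s_0)\bar u^{s}\dlog\bar x$.

Since no $\ell_i(s)$ is an integer, the twisted complex of smooth forms with poles along $E$ is exact at the points of $E$. It consists of fine sheaves. Hence $gu^s\dlog x$ differs from a compactly supported form by the differential of a form with poles along $E$. The compactly supported form computes the pairing, and by Stokes' formula the exact term does not contribute to \eqref{sv}.
\end{proof}

\begin{prop}\label{nonzero}
If $f$ and $g$ are non-zero, then $\Pi$ is not identically zero.
\end{prop}
\begin{proof}
For $a\in\RR^{n+1}$ consider the phase $\varphi_a=\sum_ja_j\log|u_j|^2$ on $U(\CC)$. Its critical points are the solutions $p$ of
\begin{equation}\label{crit}
a_i=-a_0\,\frac{\theta_iF}{F}(p),\qquad1\leq i\leq n.
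\end{equation}
The complex solutions $(p,a)$ form a smooth variety of dimension $n+1$. So for $a$ outside a proper algebraic subset, the critical points are finite in number, non-degenerate, and depend analytically on $a$.

At $p\in\sigma$ the matrix $(\theta_i\theta_j\log F)$ is the covariance matrix of the exponents of $F$, weighted by the values of its monomials. By \eqref{lattice} it is positive definite. Thus \eqref{crit} defines a local diffeomorphism $(p,a_0)\mapsto a$ on $\sigma\times\RR^\times$. We can therefore find a ball in $\RR^{n+1}$ on which $a_0$ and all $\ell_i(a)$ are non-zero, and on which the critical points are distinct analytic functions $p_0(a),p_1(a),\dots$ with $p_0(a)\in\sigma$. The point $p_0(a)$ sweeps out an open subset of $\sigma$.

Let $c_k(a)=\varphi_a(p_k(a))$. Since $p_k$ is critical, $\partial c_k/\partial a_j=\log|u_j(p_k)|^2$. If $c_k=c_0$ identically, then
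$$|x_i(p_k)|=x_i(p_0)\quad\text{for all }i,\qquad|F(p_k)|=F(p_0).$$
This is the case of equality in the triangle inequality, so all monomials of $F$ have the same argument at $p_k$. By \eqref{lattice}, $p_k=p_0$. We may thus fix $a$ such that $c_0\neq c_k$ for all $k\neq0$, and such that the leading coefficients of $f$ and $g$ in $s_0$ do not vanish at $p_0$.

Now put $s=i\tau a$ and let $\tau\to+\infty$. Near a point of $E$ we can absorb the local units into one coordinate, so that $\varphi_a=\sum_i\ell_i(a)\log|z_i|^2$, where the $z_i$ are local equations of the components through that point. The local contribution to $\Pi$ is then a finite sum of powers of $\tau$ times continued integrals of
$$\psi(z)\prod_i|z_i|^{2\sqrt{-1}\,\tau\ell_i(a)-2m},$$
with $\psi$ smooth, compactly supported and independent of $\tau$. Each partial integration by $\partial_{z_i}\partial_{\bar z_i}$ raises the exponent of $|z_i|^2$ by one and gains a factor $O(\tau^{-2})$. These contributions therefore decay faster than any power of $\tau$.

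On the remaining compact set, stationary phase gives
$$\Pi(i\tau a)=\tau^{\deg f+\deg g-n}\Big(\sum_kb_ke^{i\tau c_k}+O(\tau^{-1})\Big),$$
where the degrees are taken in $s_0$. We have $b_0\neq0$ by the choice of $a$. The frequency $c_0$ occurs only once, so the sum does not tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
The kernel of $I^\fm$ is a $\cG$-stable submodule. If it were non-zero, Lemma \ref{alg} would give a non-zero $f\in\cO(U_\CC)[s_0]$ whose integral over $\sigma$ vanishes for all $s$. The Newton polytope of $F$ has dimension $n$. So for generic real $s_0\ll0$, the non-zero function $f(x,s_0)F^{s_0}$ has a Mellin transform which converges on an open tube and vanishes there. This contradicts Mellin inversion. In particular $M$ is torsion-free.

Let $V$ be a non-zero proper stable subspace of $M\otimes K$. Its annihilator $V^\perp\subset M^-\otimes K$ is stable, and is non-zero because $M$ and $M^-$ have the same rank. Lemma \ref{alg} gives non-zero $g,f\in\cO(U_\CC)[s_0]$ with classes in $V_\CC$ and $V_\CC^\perp$ respectively. Then $F_\infty f\in V^\perp_\CC$, so $\langle g,F_\infty f\rangle=0$. This contradicts Lemma \ref{pair} and Proposition \ref{nonzero}.
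\end{proof}

\subsection{Conjugates and subdivision of edges}
Let $\cC(F)$ be the sum of the spaces $\cC(I^\fm(v))$ for $v\in M$. It is $\cG$-stable.

\begin{cor}\label{generate}
For any $\nu\in\ZZ^n$ and $\delta\in\ZZ$, the conjugates of $\cC(I^\fm(x^\nu F^{-\delta}))$ span $\cC(F)$.
\end{cor}
\begin{proof}
Let $W$ be their span. The elements $v\in M\otimes K$ with $\cC(I^\fm(v))\subset W$ form a $\cG$-stable $K$-subspace. It contains the class of $x^\nu F^{-\delta}$, which is non-zero since its integral is. Now apply Theorem \ref{irr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Any two edges of $G$ lie on a cycle, so two suitable spanning trees differ by exchanging them. Hence the differences of the exponents of $\Psi_G$ generate the lattice of vectors with sum zero. As $\deg\Xi_G=\deg\Psi_G+1$, the polynomial $F=F_G$ satisfies \eqref{lattice}. By Corollary \ref{generate}, the spaces (1) and (3) both equal $\cC(F)$.

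For (2), recall that $M^{\rm alg}\otimes\QQ(s)$ has finite dimension $|\chi(U)|$ \cite{LS,BBKP}. Put $w=x_1\cdots x_nF$, and let $V_m$ be the subspace spanned by
$$w^m\,x_1\cdots x_nF^{-d/2}\,\QQ[x],\qquad m\in\ZZ.$$
Then $V_{m+1}\subset V_m$, and the union of the $V_m$ is the whole space. Multiplication by $w$, combined with the shift $s_j\mapsto s_j+1$ for all $j$, is a semilinear bijection $V_m\to V_{m+1}$. So all $V_m$ have the same dimension, and $V_0$ is the whole space. Thus (2) also equals $\cC(F)$.
\end{proof}

\part{Sunrise insertions and the number content of $\phi^4$ theory}

\section{Operations on massless graphs}
Let $H$ be a 2-connected graph with an edge $e_0$. Regard $G=H\setminus e_0$ as a massless graph with momentum $q^2=1$ entering and leaving at the ends of $e_0$. Then $F_G=\Psi_H|_{\alpha_{e_0}=1}$, and $J_G$ is the projective integral
$$J_H(\nu,\delta)=\int\Psi_H^{-\delta}\prod_{e\in H}\alpha_e^{\nu_e}\,\dlog\alpha,\qquad\sum_{e\in H}\nu_e=h_H\delta,$$
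in the chart $\alpha_{e_0}=1$. The constraint determines $\nu_{e_0}$. By Lemma \ref{rules}, $J_H^\fm$ and $\cC(H):=\cC(F_G)$ do not depend on the chart. Condition \eqref{lattice} holds by the exchange argument above.

If joining the legs of a two-point graph does not give a 2-connected graph, then its Newton polytope is degenerate, and its integrals are scaleless and vanish. Therefore
$$\cF=\sum_H\cZ\cdot\cC(H),$$
summed over 2-connected $H$. This module is $\cG$-stable. Taking the toric variety in \S2.2 to be the blow-up $P^H$ of \cite{B1}, we see that it contains the convergent motivic amplitudes of $H$ as constant terms.

\begin{lemma}\label{sp}
Let $H'$ be a 2-connected graph obtained from $H$ by merging two edges $a,b$ which are in series or in parallel. Then, respectively,
$$J_H^\fm=B^\fm(\nu_a,\nu_b)\,J_{H'}^\fm\qquad\text{or}\qquad J_H^\fm=B^\fm(\delta-\nu_a,\delta-\nu_b)\,J_{H'}^\fm.$$
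The merged edge has index $\nu_a+\nu_b$ in the first case, and $\nu_a+\nu_b-\delta$ in the second.
\end{lemma}
\begin{proof}
In the first case $\Psi_H=\Psi_{H'}$ with $\alpha=\alpha_a+\alpha_b$. Substitute $\alpha_a=\alpha t/(1+t)$ and $\alpha_b=\alpha/(1+t)$; this is the subdivision morphism of \cite{T}. In the second case $\Psi_H=(\alpha_a+\alpha_b)\Psi_{H'}$ with $\alpha^{-1}=\alpha_a^{-1}+\alpha_b^{-1}$. Substitute $\alpha_a=\alpha(1+t)/t$ and $\alpha_b=\alpha(1+t)$. In both cases the integrand factorises, and Lemma \ref{rules} applies.
\end{proof}

\begin{lemma}\label{minor}
If $H'$ is a 2-connected minor of $H$, then $\cC(H')\subset\cZ\cdot\cC(H)$.
\end{lemma}
\begin{proof}
A connected minor of a connected matroid can be reached by single deletions and contractions through connected matroids \cite[\S4.3]{O}. So we may assume that $H'$ is $H/e$ or $H\setminus e$, and take $e_0\neq e$. Write $\Psi_H=P+\alpha_eQ$, with $P=\Psi_{H/e}$ and $Q=\Psi_{H\setminus e}$.

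Suppose that $H'=H/e$, and let $f'$ be a regular function on its variety $U$. Choose $m\geq1$ such that $P^mf'$ is a Laurent polynomial, and put
$$f=f'P^m\alpha_eQ\,\Psi_H^{-m-1}.$$
The only $\ell_\rho$ proportional to $s_e$ belongs to the divisor $\alpha_e=0$, along which $f$ vanishes. So by \eqref{cont} we may set $s_e=0$. The substitution $\alpha_e=tP/Q$ and Lemma \ref{rules} give
$$I^\fm(f)|_{s_e=0}=B^\fm(1,m-s_0)\,I^\fm(f').$$
By Example \ref{beta}, $\cC(I^\fm(f'))\subset\cZ\cdot\cC(H)$. For $H'=H\setminus e$, apply the same argument to $\Psi_H/\alpha_e=Q+\alpha_e^{-1}P$, which defines the same pair $(U,A)$.
\end{proof}

\begin{lemma}\label{line}
Let $\kappa_e\geq0$ and $\delta_0$ be integers. Then $J_H^\fm$ can be restricted to the line
$$\nu_e=1+\kappa_e\eps\quad(e\neq e_0),\qquad\delta=\delta_0-\eps.$$
\end{lemma}
\begin{proof}
Use the toric variety obtained by blowing up all coordinate subspaces of projective space. Its boundary divisors are indexed by the non-empty proper sets of edges $\gamma$. Since $\Psi_H$ vanishes to order $h_\gamma$ when the variables of $\gamma$ tend to zero, the integrand $f$ satisfies
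$$\ord_\gamma f+\ell_\gamma=\sum_{e\in\gamma}\nu_e-h_\gamma\delta.$$
If $e_0\notin\gamma$, the coefficient of $\eps$ is $h_\gamma+\sum_{e\in\gamma}\kappa_e$. When this vanishes, $\ord_\gamma f=|\gamma|>0$, so $\gamma$ contributes no factor to $q_f$. If $e_0\in\gamma$, the coefficient is $-(h_H-h_\gamma)-\sum_{e\notin\gamma}\kappa_e$. This is negative because $H$ has no bridge. Hence $q_f$ is not identically zero on the line.
\end{proof}

The case $\kappa_e=0$ defines the dimensionally regularised integral $I_G^\fm(\eps)\in\cP((\eps))$. It differs from the restriction of $J_G^\fm$ by a unit of $\cZ((\eps))$.

\section{Dimensionally regularised $\phi^4$ and $\phi^3$ theory}

\subsection{Self-energy graphs}
\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be the $\cZ$-span of the conjugates of the Laurent coefficients of $\phi^4$ self-energy graphs. It is $\cG$-stable, and $W\subset\cF$ because $\cF$ is $\cG$-stable.

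Let $H$ be 4-regular, 2-connected and 3-edge-connected, and fix an edge $e_0$. For $k=(k_e)_{e\neq e_0}$ with $k_e\geq0$, let $H_k$ be obtained by inserting a chain of $k_e$ massless sunrise graphs into each edge $e$. Then $G_k=H_k\setminus e_0$ is a $\phi^4$ self-energy graph.

We reduce $H_k$ to $H$ by Lemma \ref{sp}, and restrict to unit indices on $G_k$ and $\delta=2-\eps$. The three parallel edges of a sunrise become one edge of index $-1+2\eps$, with the factor
$$B^\fm(1-\eps,1-\eps)\,B^\fm(2-2\eps,1-\eps).$$
Merging an edge of index $1+2j\eps$ with this edge and the next propagator gives an edge of index $1+2(j+1)\eps$, with the factor
$$B^\fm(1+2j\eps,-1+2\eps)\,B^\fm(2(j+1)\eps,1).$$
All these factors are units by Example \ref{beta}. Using Lemma \ref{line} on both sides, we obtain
\begin{equation}\label{insert}
I^\fm_{G_k}(\eps)=b_k(\eps)\,J_H^\fm\big(\nu_e=1+2k_e\eps,\ \delta=2-\eps\big),\qquad b_k\in\cZ((\eps))^\times.
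\end{equation}

Let $\xi\in\cP[[s_e,\eps]]$ be the series $J_H^\fm(\nu_e=1+s_e,\ \delta=2-\eps)$ multiplied by its denominator $q_f$. Let $\lambda$ be a linear form on $\cP$ which kills $W$. By \eqref{insert}, $\lambda(\xi)$ vanishes on every line $s_e=2k_e\eps$. These lines are Zariski dense, so each homogeneous part of $\lambda(\xi)$ is zero. Hence $\cC(\xi)\subset W$, and Corollary \ref{generate} gives $\cC(H)\subset W$.

Every graph is a minor of a complete graph $K_m$ with $m\geq4$. Replacing each vertex of $K_m$ by a cycle of length $m-1$ gives a 3-connected cubic graph in which the original edges form a perfect matching. Doubling these edges gives a 4-regular graph $H$ as above, which has $K_m$ as a minor. Lemma \ref{minor} now shows that $\cC(H')\subset W$ for every 2-connected $H'$. Thus $W=\cF$.

For $\phi^3$ theory we use the cubic graph itself, take $\delta=3-\eps$, and insert one-loop bubbles. A bubble becomes an edge of index $-1+\eps$ with the factor $B^\fm(2-\eps,2-\eps)$. The series factors are $B^\fm(1+j\eps,-1+\eps)B^\fm((j+1)\eps,1)$. So \eqref{insert} holds with $\nu_e=1+k_e\eps$, and the rest of the proof is unchanged.
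\end{proof}

\subsection{Counterterms}
For a one-particle irreducible $\phi^4$ graph $\Theta$ with two or four legs, the minimal subtraction counterterm is given by Bogoliubov's recursion
\begin{equation}\label{bog}
Z_\Theta=-\operatorname{Pole}\Big(I^\fm_\Theta(\eps)+\sum_\gamma Z_\gamma\,I^\fm_{\Theta/\gamma}(\eps)\Big).
\end{equation}
Here $\gamma$ runs over the non-empty proper disjoint unions of divergent one-particle irreducible subgraphs, and $Z_\gamma$ is the product over the components. A self-energy component is contracted together with one adjacent edge, since its counterterm is proportional to the squared momentum. We evaluate graphs which depend on a single momentum at $q^2=1$. For the other four-point graphs one may take any generic rational Euclidean point and any lifts of the Laurent coefficients to $\cP$. The proof does not depend on these choices.

\begin{proof}[Proof of Corollary \ref{counter}]
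Let $\cR$ be the $\cZ$-algebra generated by the coefficients of all $Z_\Theta$. By Theorem \ref{main} it suffices to show that $I_G^\fm\in\cR((\eps))$ for every $\phi^4$ self-energy graph $G$. We use induction on its loop number $h$, and may assume that $G$ is not scaleless.

The massless sunrise $S$ has $I_S^\fm=-1/(4\eps)+\dots\in\cZ((\eps))$. Its subdivergences have scaleless quotients, so $Z_S=1/(4\eps)$.

Let $\Theta_m$ be the one-loop four-point graph with $G$ and $m$ copies of $S$ inserted into one of its two edges. After adding the edge $e_0$, everything outside $G$ reduces to a single edge by Lemma \ref{sp}. Hence $I^\fm_{\Theta_m}=r_mI_G^\fm$, where $r_m\in\cZ((\eps))$ has a rational leading coefficient. The numerical one-loop integral with indices $1$ and $1+j\eps$ is $(1+O(\eps))/((j+1)\eps)$, so
$$r_m=\Big(\frac{-1}{4\eps}\Big)^m\frac{1+O(\eps)}{(h+2m+1)\eps}.$$

Each proper divergent one-particle irreducible subgraph of $\Theta_m$ lies in $G$ or in a copy of $S$. Consider the terms of \eqref{bog} for which $\gamma$ meets $G$. In the quotient, $G$ has been removed or replaced by a self-energy graph with fewer loops. By the same factorisation and the induction hypothesis, these terms lie in $\cR((\eps))$. The other non-zero terms add up to
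$$I_G^\fm\sum_{j=0}^m\binom mjZ_S^{m-j}r_j
=I_G^\fm\cdot\frac1{4^m\eps^{m+1}}\Big(\int_0^1t^h(1-t^2)^m\,dt+O(\eps)\Big).$$
The last bracket is a unit of $\cZ[[\eps]]$, and by \eqref{bog} the polar part of the product has coefficients in $\cR$. Solving successively, we find that the coefficients of $I_G^\fm$ up to order $\eps^m$ lie in $\cR$. This holds for every $m$.
\end{proof}

\subsection{The motives which occur}
We say that $V$ \emph{occurs} in a representation if a Tate twist of $V$ is a subquotient of it.

\begin{proof}[Proof of Corollary \ref{motives}]
The group $K_0(\cH)$ is a free $\ZZ[\LL^{\pm1}]$-module on the simple objects up to twist. By purity and Poincar\'e duality, $V^\vee$ has a non-zero coefficient in the class of a smooth projective variety. By \cite{BB}, the varieties $\mathbb A^{E_G}\setminus V(\Psi_G)$ generate the Grothendieck ring of varieties as a $\ZZ[\LL]$-module, once the elements $\LL^k-\LL$ with $k>1$ are inverted.

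Write $[G]$ for the class of $\mathbb G_m^{E_G}\setminus V(\Psi_G)$. Stratifying by coordinate tori shows that the classes $[G]$ of connected graphs also generate. Adding one or two edges between two distinct vertices of $G$ gives
$$[G+2e]=(\LL-2)[G+e]+(\LL-1)[G],$$
as one sees by separating the cases $\alpha_a^{-1}+\alpha_b^{-1}\neq0$ and $\alpha_a^{-1}+\alpha_b^{-1}=0$ for the two new edges. Self-loops only contribute factors $\LL-1$. By repeatedly joining pairs of vertices, we see that the classes of 2-connected graphs suffice. For such a graph $H$ we have $[H]=(\LL-1)[U]$, where $U$ is the variety attached to $H$ in \S4. So $V^\vee$ occurs in some $H_c^*(U)$, and $V$ occurs in $H^*(U)$.

The Mellin transform of a perverse sheaf on a torus is concentrated in degree zero \cite[Th\'eor\`eme 3.4.1]{GL}, \cite[Theorem 3.2]{LMW}. Applied to $\QQ_U[n]$ on $\mathbb G_m^{n+1}$, this says that $\varprojlim H^i(U,L_k)=0$ for $i\neq n$. Now set the variables $s_j$ to zero one at a time. The long exact sequences of
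$$0\to L(1)\xrightarrow{s_j}L\to L/s_jL\to0,$$
where $L$ is the pro-system in the remaining variables, show that every simple object occurring in $H^*(U)$ occurs in some $M/\fa^kM$.

By Theorem \ref{irr}, a power of $q$ times $I^\fm$ embeds a Tate twist of $M$ in $\cC(H)[[s]]$. The kernels of its truncations have zero intersection. By Chevalley's lemma for complete local rings, one of them lies in $\fa^kM$. Hence $V$ occurs in $\cC(H)\subset\cF$. The simple subquotients of $\cZ$ are Tate, so by Theorem \ref{main} $V$ occurs in a finite sum of representations generated by Laurent coefficients of $\phi^4$ self-energy graphs. Being simple, it occurs in one of them.
\end{proof}

\end{document}
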